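\documentclass[12pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\cH}{\overline{H}}

\begin{document}

\title[Coded components for maps with holes]
{Coded and Non-Coded Components for Axiom A Diffeomorphisms with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the orbits of an Axiom A diffeomorphism which avoid a hole.
The main theorem of a 2001 preprint of Bundfuss, Kr\"uger and Troubetzkoy
states that the non boundary supported transitive components of the
resulting subshift are coded, and that there are at most countably many of
them. We show that both assertions fail for the horseshoe with a Lipschitz
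disc as hole. We give short proofs that both hold for every hole in
dimension one and, in any dimension, for all but countably many members of
every increasing family of holes.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an Axiom A diffeomorphism of a compact manifold $M$, and let
$H\subset M$ be an open hole. By means of a Markov partition, the
nonwandering part of the dynamics which avoids $H$ is described by a
subshift $\Sigma$, called an exclusion subshift. How many transitive
components can $\Sigma$ have, and can they be exhausted by irreducible
subshifts of finite type (SFTs)? The main theorem of Bundfuss, Kr\"uger and
Troubetzkoy \cite[Theorem 4.1]{BKT} gives the following answer.
\begin{itemize}
\item[$(*)$] {\em If periodic orbits which miss $\cH$ are dense in a
transitive component of $\Sigma$, then this component is a coded system.
The components with this property form an at most countable set.}
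\end{itemize}

We do not prove $(*)$ at full strength, because it is false. Our first
result is that every proper subshift on two symbols with dense periodic
points is an exclusion subshift of the horseshoe, with all of its periodic
orbits missing $\cH$ (Theorem \ref{realize}). The hole is a disc with
Lipschitz boundary, so it satisfies the hypotheses of \cite{BKT}.
Counterexamples to both halves of $(*)$ follow.

Next we give a criterion, valid for every hole, under which the conclusions
of $(*)$ hold (Lemma \ref{criterion}). We apply it to prove $(*)$ for all
interval exclusion shifts (Theorem \ref{dimone}). Finally we prove $(*)$ in
every dimension for all but countably many holes in any increasing family
(Theorem \ref{generic}). The proofs use compactness and elementary facts
about SFTs, and no result of \cite{BKT}. We do not revisit the other
theorems of \cite{BKT}, on finiteness in dimension one and on typical holes
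of finite type.

The closest earlier work is \cite{BKT}. The approximation of $\Sigma$ from
inside by SFTs, and the limits of their irreducible components, are taken
from there. So is the observation that every subshift arises from a hole if
nothing is required of its boundary. All our references to \cite{BKT} are
to the preprint. We have not seen the text of the revised journal version
\cite{BKT2}, and make no claim about it. Our linking relation is a form of
the connection of subhorseshoes used by Moreira and Silva Villamil
\cite{MS} for the Lagrange spectrum. Theorem \ref{dimone} is close to
Hofbauer's structure theory of piecewise monotone maps \cite{H}. Our proof
needs no Markov diagram; it adapts the classical argument that a transitive
piecewise monotone map is strongly transitive (see \cite{Sh}). Transitive
subshifts with dense periodic points but very little else in common with
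SFTs are well known \cite{W,DY}, and Example \ref{notcoded} is of this
kind. For components of the doubling map with a hole see \cite{AB}, and for
other holes with unexpected survivor sets see \cite{HS}.

\section{Definitions}\label{def}

We follow \cite{BKT}. Fix a generating Markov partition $\cP$ of the
nonwandering set of $f$, with one step SFT $(\hS,\sigma)$ and continuous
projection $\pi:\hS\to M$. A {\em hole} is an open set $H$, equal to the
interior of $\cH$, which is bounded by finitely many topological spheres of
codimension one. Let $\Omega^*$ be the set of points whose orbit misses
$H$, and let $\Omega$ be the nonwandering set of $f|_{\Omega^*}$. The
{\em exclusion subshift} $\Sigma=\Sigma_H$ is $\pi^{-1}\Omega$, up to a
convention which discards some codes of orbits through $\partial H$ when
the coding is not unique.

Call a point or a subset of $\hS$ {\em free} if the projections of its
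orbits miss $\cH$. In our positive results we use only that $\Sigma$ is a
subshift such that
\begin{equation}\label{basic}
\pi(\Sigma)\cap H=\emptyset,\quad\text{and $\Sigma$ contains every free
periodic point.}
\end{equation}

In dimension one, $M$ is a circle (or an interval with its ends
identified), $f$ is continuous, $\cP$ is a finite generating Markov
partition into intervals, and $H$ is a finite union of open intervals.
Orbits are then forward orbits, sequences are one sided, and $\Sigma$ is
called an {\em interval exclusion shift}. Here $f$ is injective on the
interior of each element of $\cP$, and the points of a nondegenerate
interval cannot all have the same itinerary. The map $\pi$ is at most two
to one, and a point whose orbit misses $\partial\cP$ has a unique code.

A {\em (transitive) component} of $\Sigma$ is a maximal closed invariant
subset containing a dense orbit. It is {\em non boundary supported} if free
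periodic points are dense in it. A subshift is {\em irreducible} if for any
two of its words $u,v$ it has a word of the form $uwv$; such a subshift has
a dense orbit. Conversely, a subshift with a dense orbit and dense periodic
points is irreducible, since any two of its words occur in a common
periodic point.

A subshift is {\em coded} if it is the closure of an increasing union of
irreducible SFTs. This is equivalent to the definition by countable
labeled graphs \cite{BH,K}. An irreducible SFT has dense periodic points,
and it has positive entropy unless it is a single periodic orbit
\cite{LM}. Hence a coded system of zero entropy is a single periodic orbit.

\section{Exclusion subshifts of the horseshoe}

For $A\subset\{0,1\}^{\Z}$ let $\Inv A=\bigcap_{i\in\Z}\sigma^iA$. We need
three facts.
\begin{enumerate}
\item[(i)] If $\sigma Y=Y$, then $\Inv(A\cup Y)=\Inv A\cup Y$. Indeed, an
orbit which meets $Y$ lies in $Y$.
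\item[(ii)] If $A$ is compact, $U$ is open and $\Inv A\subset U$, then
$\Inv A'\subset U$ for all sufficiently small clopen neighborhoods $A'$ of
$A$. Indeed, if compact sets $A_k$ decrease to $A$, then the compact sets
$\Inv A_k$ decrease to $\Inv A$.
\item[(iii)] A finite union $P$ of periodic orbits is an SFT, so it has an
open neighborhood $U$ with $\Inv U=P$.
\end{enumerate}

\begin{lemma}\label{thin}
Let $X\subset\{0,1\}^{\Z}$ be a nonempty subshift with dense periodic
points. There is an open set $V\subset\{0,1\}^{\Z}$ which contains all
periodic points of $X$ and satisfies $\Inv\overline V=X$.
\end{lemma}

\begin{proof}
List the periodic orbits of $X$, allowing repetitions, and let $P_n$ be the
union of the first $n$. Choose open sets $U_n$ with $\bigcap_n U_n=X$.
Starting from $V_0=P_0=\emptyset$ and $K_0=\{0,1\}^{\Z}$, we construct
clopen sets $V_n,K_n$ with
$$
V_{n-1}\subset V_n,\quad X\cup V_n\subset K_n\subset K_{n-1},\quad
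\Inv V_n=P_n,\quad \Inv K_n\subset U_n.
$$
By (i), $\Inv(V_{n-1}\cup P_n)=P_n$. By (ii) and (iii), a small clopen
neighborhood $V_n\subset K_{n-1}$ of $V_{n-1}\cup P_n$ satisfies
$\Inv V_n=P_n$. By (i) again, $\Inv(V_n\cup X)=X$. So by (ii) a small
clopen neighborhood $K_n\subset K_{n-1}$ of $V_n\cup X$ satisfies
$\Inv K_n\subset U_n$.

The set $V=\bigcup_n V_n$ contains the periodic points of $X$, so
$X\subset\overline V$. Also $\overline V\subset K_n$ for every $n$, so
$\Inv\overline V\subset\bigcap_n U_n=X$.
\end{proof}

Let $f:S^2\to S^2$ be Smale's horseshoe \cite{Sm}, affine on its two
branches with rates $5$ and $1/5$. It is Axiom A, and its nonwandering set
consists of a Cantor set $\Lambda_0$, a sink and a source. The sink and the
source contribute at most two isolated fixed points to $\Sigma$, which we
ignore. The standard Markov partition identifies $\Lambda_0$ with
$\{0,1\}^{\Z}$, so codes are unique. In suitable affine coordinates $(x,y)$
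on the plane,
$$
\Lambda_0=E\times E,\qquad
E=\Big\{\sum_{i\ge1}d_i5^{-i}:\ d_i\in\{0,1\}\Big\}.
$$

\begin{theorem}\label{realize}
Let $X$ be a nonempty proper subshift of $\{0,1\}^{\Z}$ with dense periodic
points. There is a hole $H$ for the horseshoe, an open disc with Lipschitz
boundary, such that $\Sigma_H=X$ and every periodic point of $X$ is free.
\end{theorem}

\begin{proof}
Put $\xi=x+2y$. The base $5$ digits of $\xi$ on $\Lambda_0$ lie in
$\{0,1,2,3\}$, and each determines the corresponding digits of $x$ and $y$.
If the digits of two points of $\Lambda_0$ first differ at place $i$, then
$$
|\Delta\xi|\ge 5^{-i}-3\sum_{j>i}5^{-j}=\tfrac14 5^{-i},\qquad
|\Delta x|,|\Delta y|\le\tfrac54 5^{-i}.
$$
Thus $\xi$ is injective on $\Lambda_0$, with Lipschitz inverse.

Take $V\subset\Lambda_0$ from Lemma \ref{thin}. It is neither empty nor all
of $\Lambda_0$. The Lipschitz function
$$
\varphi(z)=\dist(z,V)-\dist(z,\Lambda_0\setminus V),\qquad z\in\Lambda_0,
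$$
is negative exactly on $V$ and positive exactly off $\overline V$. Define
$\psi(\xi(z))=y(z)+\varphi(z)$ for $z\in\Lambda_0$. Extend $\psi$ linearly
across the gaps of $\xi(\Lambda_0)$, and by constants outside its convex
hull. This gives a bounded Lipschitz function on $\mathbb R$. For large $R$
the set
$$
H=\{|\xi|<R,\ -R<y<\psi(\xi)\}
$$
is an open disc with Lipschitz boundary, equal to the interior of its
closure. A point $z\in\Lambda_0$ lies in $H$ if and only if $\varphi(z)>0$,
and in $\cH$ if and only if $\varphi(z)\ge0$. That is,
$$
\Lambda_0\setminus H=\overline V,\qquad \Lambda_0\setminus\cH=V.
$$
Hence $\Omega^*\cap\Lambda_0=\Inv\overline V=X$, and the periodic points of
$X$ are free. They are dense in $X$, so $\Omega\cap\Lambda_0=X$ as well.
\end{proof}

\noindent
Remark: it is asked in \cite[Section 3]{BKT} whether every coded system is
an exclusion subshift. On two symbols the answer is therefore yes.

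\begin{example}\label{notcoded}
There is a hole for the horseshoe with a non boundary supported component
which is not coded.
\end{example}

\begin{proof}
Define words by $w_1=0$, $w_2=1$ and, for $n\ge2$,
$$
w_{n+1}=w_1^{k_n}w_2^{k_n}\cdots w_n^{k_n},\qquad k_n=|w_1|+\dots+|w_n|.
$$
Let $X$ be the closure of the union of the orbits of the periodic points
$w_n^\infty$. Any two words of $X$ occur in $w_n$ for all large $n$, so $X$
is irreducible.

Fix $n\ge2$. By induction on $m$, each $w_m^\infty$ is a concatenation of
blocks $w_i^k$ with $i\le n$ and $k\ge k_n$. A word of $X$ of length $k_n$
therefore meets at most two blocks. At most $k_n$ such words lie inside one
block. At most $n^2k_n$ meet two blocks, since such a word is determined by
two indices and the position of the cut. As $n\le k_n$, there are at most
$k_n^3+k_n$ words of length $k_n$, and $X$ has zero entropy. Since $X$
contains both $0^\infty$ and $1^\infty$, it is not coded. For the hole of
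Theorem \ref{realize}, $X$ is a non boundary supported component.
\end{proof}

\begin{example}\label{uncountable}
There is a hole for the horseshoe with uncountably many non boundary
supported components.
\end{example}

\begin{proof}
Let $X$ consist of the sequences which, for each $n\ge0$, contain at most
one of the two words $10^{2n}1$ and $10^{2n+1}1$. This is a proper
subshift. For $\omega=(\omega_n)_{n\ge0}$ with $\omega_n\in\{0,1\}$, let
$X_\omega$ consist of the sequences in which the number of zeros between
any two successive ones belongs to $\{2n+\omega_n:n\ge0\}$. Each $X_\omega$
is an irreducible subshift with dense periodic points, and
$X=\bigcup_\omega X_\omega$. So every orbit closure in $X$ lies in some
$X_\omega$. No $X_\omega$ contains another, hence they are exactly the
components of $X$. For the hole of Theorem \ref{realize} all of them are
non boundary supported.
\end{proof}

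\section{When transitive components are coded}

We return to the general setting of Section \ref{def}. For $n\ge1$, call a
word of $\hS$ of length $2n+1$ {\em safe} if the projection of its cylinder
misses $\cH$. The cylinder is taken at the places $-n,\dots,n$, or
$0,\dots,2n$ for one sided sequences. Let $\Gamma_n$ be the directed graph
whose vertices are these safe words, with an arrow from one to another when
they overlap in $2n$ letters. Its infinite paths form a free SFT
$\Sigma^{(n)}\subset\hS$, and $\Sigma^{(n)}\subset\Sigma^{(n+1)}$. The
strongly connected components of $\Gamma_n$ which contain a cycle give the
irreducible components of $\Sigma^{(n)}$. Every irreducible subshift of
$\Sigma^{(n)}$ lies in exactly one of them.

A free subshift is at positive distance from $\pi^{-1}\cH$, so
\begin{equation}\label{absorb}
\text{every free subshift lies in $\Sigma^{(n)}$ for all large $n$.}
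\end{equation}
Call two periodic points {\em linked} if, for some $n$, they lie in the
same irreducible component of $\Sigma^{(n)}$.

\begin{lemma}\label{criterion}
Let $C$ be a component of $\Sigma$. Suppose that for some periodic point
$p$ the points of $C$ linked to $p$ are dense in $C$. Then $C$ is coded.
At most countably many components have this property.
\end{lemma}

\begin{proof}
For large $n$ let $A_n(p)$ be the irreducible component of $\Sigma^{(n)}$
containing $p$. These SFTs increase with $n$, so
$S(p)=\overline{\bigcup_nA_n(p)}$ is coded, and in particular irreducible.
Free periodic points are dense in $S(p)$, so $S(p)\subset\Sigma$ by
\eqref{basic}. By hypothesis $C\subset S(p)$, and maximality gives
$C=S(p)$. There are only countably many choices of $p$.
\end{proof}

\noindent
Remark: the proof of $(*)$ in \cite{BKT} tries to deduce linking from
transitivity. It takes an orbit segment which makes all transitions of two
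components of $\Sigma^{(n)}$, and then passes to a finer scale at which the
segment is safe. At the finer scale, however, the segment need no longer
make all the transitions of these two components. Example \ref{notcoded}
shows that this gap cannot be closed.

\subsection{Components in dimension 1}

\begin{theorem}\label{dimone}
In an interval exclusion shift, every component with dense periodic points
is coded, and there are at most countably many such components. In
particular $(*)$ holds.
\end{theorem}

\begin{proof}
Let $C$ be such a component; note that $\sigma C=C$. If $C$ is finite, it
is one of the countably many periodic orbits, and it is coded. So let $C$
be infinite. Then $C$ has no isolated point, since such a point would be
periodic and would lie on the dense orbit.

Let $B=\partial H\cup\partial\cP$ and $G=M\setminus(H\cup B)$. The set $B$
is finite, $G$ is open, and $f|_G$ is an open map. Call a periodic point
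$p\in C$ {\em regular} if $\pi p$ is not on the orbit of a point of $B$.
Regular points are free. All but finitely many periodic points of $C$ are
regular, so regular points are dense in $C$. By Lemma \ref{criterion} it is
enough to show that any two regular points $p,q$ are linked.

\smallskip
{\em Step 1. Let $U$ be an open neighborhood of $\pi p$, and let
$$
W=\{f^na:\ a\in U,\ n\ge0,\ f^ia\in G\text{ for }0\le i<n\}.
$$
Then $\pi(C)\setminus W$ is finite.}

The set $W$ is open. Let $z_0,z_1,\dots$ be the projection of a dense orbit
of $C$. These points are distinct, and every tail of the sequence is dense
in $\pi(C)$. Dropping finitely many, we may assume that $z_0\in U$ and that
all $z_n$ lie in $G$. Then all $z_n$ lie in $W$.

Let $J_n$ be the connected component of $W$ containing $z_n$, and $I_n$
that of $W\setminus B$. Then $I_n\subset G$, so $fI_n\subset J_{n+1}$, and
$I_n$ determines $J_{n+1}$. Call $n$ a {\em cutting time} if $J_n$ meets
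$B$; at all other times $I_n=J_n$. There are infinitely many cutting times,
since otherwise all points of some $I_n$ would have the same itinerary.

At a cutting time $I_n$ has an endpoint in $B$, so there are only finitely
many possibilities for it. Each of them determines $J_{n+1},\dots,J_m$,
where $m$ is the next cutting time. Hence only finitely many different sets
$J_n$ occur. Their closures cover $\pi(C)$, so $\pi(C)\setminus W$ is
contained in the finite set of their endpoints.

\smallskip
{\em Step 2. Infinitely many points of $C$ are eventually mapped to $q$.}

Take a word $v$ of $C$ which does not occur in $q$. By irreducibility, for
each $n$ there is a word $vwq_0\cdots q_n$ in $C$. Let $r$ be its longest
suffix which occurs in $q$, and let $b$ be the letter before $r$. Along a
subsequence of $n$, the letter $b$ is constant and $r$ is an initial word
of a fixed point $q'$ of the orbit of $q$. Thus $bq'$ belongs to $C$ but
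not to the orbit of $q$, and so it is not periodic. Since $\sigma C=C$, it
has an infinite backward orbit in $C$, whose points are distinct.

\smallskip
{\em Step 3. The points $p$ and $q$ are linked.}

Write $p=u^\infty$. Choose $N\ge1$ so large that a sequence which agrees
with a point of the orbit of $p$ in its first $N$ places projects outside
$\cH$. Choose $U$ so small that all codes of its points begin with $u^N$.
By Steps 1 and 2, some point of $C$ which is eventually mapped to $q$
projects into $W$. The orbit of this projection misses $H$, and it misses
$B$ because $q$ is regular. By the definition of $W$, some point of $U$
therefore has an orbit which lies in $G$ and reaches $\pi q$. Its code $x$
is free, begins with $u^N$, and is eventually mapped to $q$.

The orbits of $p$ and of the sequences $u^kx$, $k\ge0$, together form a
subshift of $\hS$, which is free by the choice of $N$. By \eqref{absorb},
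for all large $n$ the graph $\Gamma_n$ has a path from the cycle of $p$ to
the cycle of $q$. Exchanging $p$ and $q$ gives a path back.
\end{proof}

\section{Genericity results}

Let $M$ have any dimension. A family of holes $H_t$, with $t$ in an open
interval, is {\em increasing} if $\cH_s\subset H_t$ whenever $s<t$.

\begin{theorem}\label{generic}
Let $(H_t)$ be an increasing family. For all but countably many $t$, every
component of $\Sigma_{H_t}$ with dense periodic points is coded, and there
are at most countably many such components. In particular $(*)$ holds for
these $t$.
\end{theorem}

\begin{proof}
For periodic points $p,q\in\hS$, let $T(p,q)$ be the set of $t$ such that
$p$ and $q$ are linked for the hole $H_t$. A word which is safe for $H_t$
is safe for every smaller hole, so $t\in T(p,q)$ and $s<t$ imply
$s\in T(p,q)$. Let $t$ differ from the countably many numbers
$\sup T(p,q)$.

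Let $C$ be a component of $\Sigma_{H_t}$ with dense periodic points, and
let $p,q\in C$ be periodic. For every $s<t$, the irreducible subshift $C$
is free for $H_s$, because $\pi(C)$ misses $H_t\supset\cH_s$. By
\eqref{absorb} it follows that $s\in T(p,q)$. Thus $\sup T(p,q)\ge t$. The
inequality is strict by the choice of $t$, so $t\in T(p,q)$. Hence all
periodic points of $C$ are linked for $H_t$, and Lemma \ref{criterion}
applies.
\end{proof}

\noindent
Remark: the proof does not use the shape of $\partial H_t$. It applies to
concentric balls, to the dilates of a convex polyhedron about an interior
point, and to the $t$--neighborhoods of an arbitrary hole. The exceptional
set cannot be omitted: the holes of Examples \ref{notcoded} and
\ref{uncountable} are the members $t=0$ of the increasing families
$$
H_t=\{|\xi|<R+t,\ -R-t<y<\psi(\xi)+t\},\qquad |t|<1.
$$

\noindent
Remark: we do not know whether $(*)$ holds for every hole with smooth
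boundary, or for every hole in a surface which is bounded by finitely many
stable and unstable arcs.

\begin{thebibliography}{BKT2}

\bibitem[AB]{AB} R.~Alcaraz Barrera, {\em Intrinsic ergodicity of open
dynamical systems for the doubling map}, arXiv:1509.00255.

\bibitem[BH]{BH} F.~Blanchard and G.~Hansel, {\em Syst\`emes cod\'es},
Theoret. Comput. Sci. 44 (1986), 17--49.

\bibitem[BKT]{BKT} S.~Bundfuss, T.~Kr\"uger and S.~Troubetzkoy,
{\em Topological and symbolic dynamics for Axiom A diffeomorphisms with
holes}, preprint (2001), arXiv:math/0101128.

\bibitem[BKT2]{BKT2} S.~Bundfuss, T.~Kr\"uger and S.~Troubetzkoy,
{\em Topological and symbolic dynamics for hyperbolic systems with holes},
Ergodic Theory Dynam. Systems 31 (2011), 1305--1323.

\bibitem[DY]{DY} T.~Downarowicz and X.~Ye, {\em When every point is either
transitive or periodic}, Colloq. Math. 93 (2002), 137--150.

\bibitem[HS]{HS} K.~G.~Hare and N.~Sidorov, {\em Open maps: small and large
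holes with unusual properties}, arXiv:1710.06491.

\bibitem[H]{H} F.~Hofbauer, {\em Piecewise invertible dynamical systems},
Probab. Theory Related Fields 72 (1986), 359--386.

\bibitem[K]{K} W.~Krieger, {\em On subshifts and topological Markov
chains}, in Numbers, Information and Complexity, Kluwer, 2000, 453--472.

\bibitem[LM]{LM} D.~Lind and B.~Marcus, {\em An Introduction to Symbolic
Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem[MS]{MS} C.~G.~Moreira and C.~C.~Silva Villamil,
{\em Concentration of dimension in extremal points of left-half lines in
the Lagrange spectrum}, arXiv:2309.14646.

\bibitem[Sh]{Sh} F.~Shultz, {\em Dimension groups for interval maps},
arXiv:math/0405466.

\bibitem[Sm]{Sm} S.~Smale, {\em Differentiable dynamical systems},
Bull. Amer. Math. Soc. 73 (1967), 747--817.

\bibitem[W]{W} B.~Weiss, {\em Topological transitivity and ergodic
measures}, Math. Systems Theory 5 (1971), 71--75.

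\end{thebibliography}

\end{document}
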